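\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ka}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[]{Sharp higher order Poincar\'e inequalities on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

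\keywords{Poincar\'e inequality, Bramble--Hilbert lemma, polyharmonic Neumann eigenvalue, inscribed ellipses.}
\subjclass[2020]{35P15, 41A44, 32U35}

\begin{abstract}
The Payne--Weinberger inequality says that the segment has the worst Poincar\'e constant among convex sets of given diameter. We find what replaces the segment and the diameter in Poincar\'e inequalities of high order. For every $p\in[1,+\infty]$, every convex domain $\Om\subset\R^N$ and every power-concave weight, the optimal constant of order $k$ equals $(\rho_\Om/2)^k/k!$ up to a power of $k$, uniformly in the shape of $\Om$. Here $\rho_\Om$ is the maximum of $\sqrt{a^2+b^2}$ over the ellipses of semi-axes $a,b$ contained in $\overline\Om$. As a consequence, the sharp rate in terms of the diameter $D$ is $(D/\sqrt8)^k/k!$, which is exponentially larger than the one-dimensional one, and it is approached only by domains containing a disc of almost full diameter. For $p=2$ and log-concave weights we also prove a dimension-free weighted inequality, whose constant is exact for every $k$.
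\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$ be open, bounded and convex, let $\phi\in L^1(\Om)$ be positive, and let $p\in[1,+\infty]$. For an integer $k\ge1$, we denote by $\cC_{k,p}(\Om,\phi)$ the least constant such that
\begin{equation}\label{f:def}
\inf_{P\in\cP_{k-1}}\|u-P\|_{L^p(\Om,\phi)}\le \cC_{k,p}(\Om,\phi)\,\|\nabla^ku\|_{L^p(\Om,\phi)}\qquad\forall u\in W^{k,p}_{\rm loc}(\Om).
\end{equation}
Here $\cP_{k-1}$ is the space of polynomials of degree at most $k-1$, and tensors carry the Euclidean norm, so that $|\nabla^ku|^2=\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}u|^2$. For $p=+\infty$ the weight plays no role. Inequality \eqref{f:def} is the Poincar\'e inequality of order $k$, known in numerical analysis as the Bramble--Hilbert lemma \cite{BH}. When $p=2$ and $\phi\equiv1$, the number $\cC_{k,2}^{-2}$ is the first nonzero eigenvalue of $(-\Delta)^k$ with Neumann (free) boundary conditions.

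For $k=1$ and $p\in(1,+\infty)$, the number $\cC_{1,p}^{-p}$ is the first nontrivial Neumann eigenvalue of the weighted $p$-Laplacian. The theorem of Payne and Weinberger \cite{PW}, with its nonlinear versions \cite{ENT,FNT}, gives for log-concave $\phi$ the sharp bound
\begin{equation}\label{f:PW}
\cC_{1,p}(\Om,\phi)\le \frac{D_\Om}{\pi_p},\qquad \pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)},
\end{equation}
where $D_\Om$ is the diameter. The right hand side is the constant of a segment. For power-concave weights, Amato, Bucur and Fragal\`a \cite{ABF} improved \eqref{f:PW} by a flatness term, and showed that almost extremal domains must be thin cylinders. They mention the error of polynomial approximation in Sobolev spaces, which is the content of \eqref{f:def}, as a possible field of application.

For $k\ge2$ much less is known. The slicing argument behind \eqref{f:PW} produces one-dimensional pieces because only one orthogonality condition has to be preserved, whereas \eqref{f:def} involves $\dim\cP_{k-1}$ conditions. Dupont and Scott \cite{DS} used averaged Taylor polynomials, with constants depending on the eccentricity of $\Om$. Dekel and Leviatan \cite{DL} proved that $\cC_{k,p}(\Om,1)\le C(N,k)D_\Om^k$ for all convex domains. Verf\"urth \cite{Ver} obtained explicit constants by iterating \eqref{f:PW}; in the present normalization this gives $\cC_{k,2}\le(D_\Om/\pi)^k$. On an interval of length $D$ the true size is $(D/4)^k/k!$ up to a power of $k$ (see \cite{BW} for precise asymptotics when $p=2$). In higher dimensions, to our knowledge, neither the true size nor the worst domain had been identified.

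In this paper we determine both, up to a power of $k$. The main results are Theorems \ref{t:main} and \ref{t:exact}. The relevant geometric quantity is
\begin{equation}\label{f:rho}
\rho_\Om:=\max\Big\{\sqrt{a^2+b^2}\ :\ \overline\Om\text{ contains a planar ellipse of semi-axes }a\ge b\ge0\Big\}.
\end{equation}
Segments are admitted as degenerate ellipses, so that $D_\Om/2\le\rho_\Om\le D_\Om/\sqrt2$. We recall that $\phi$ is called $(\frac1m)$-concave if $\phi^{1/m}$ is concave.

\begin{theorem}\label{t:main}
Let $N\ge2$ and $m\in\N\setminus\{0\}$. There is a constant $\ka=\ka(N,m)$ with the following property. If $\Om\subset\R^N$ is open, bounded and convex, and $\phi:\Om\to(0,+\infty)$ is $(\frac1m)$-concave, then for all $p\in[1,+\infty]$ and all $k\ge1$
\begin{equation}\label{f:main}
\frac{1}{4\,(2k)^{2(N+m)/p}}\ \frac1{k!}\Big(\frac{\rho_\Om}{2}\Big)^k\ \le\ \cC_{k,p}(\Om,\phi)\ \le\ \ka\,k^{9(N+m)}\,\frac1{k!}\Big(\frac{\rho_\Om}{2}\Big)^k .
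\end{equation}
In particular, $\big(k!\,\cC_{k,p}(\Om,\phi)\big)^{1/k}\to\rho_\Om/2$ as $k\to+\infty$.
\end{theorem}

The proof is completed in Section \ref{sec:proof1}. It replaces slicing by a reduction to complex exponentials. In Section \ref{sec:exp} we estimate the error of polynomial approximation of $e^{\xi\cdot x}$ for $\xi\in\CC^N$. This is where ellipses appear, through a theorem of Burns, Levenberg and Ma'u \cite{BLM}. In Section \ref{sec:div} we pass from exponentials to mollified Sobolev functions, in the spirit of Ehrenpreis' fundamental principle. The point is that Skoda's division theorem \cite{Sk} can be applied $k$ times at a total cost which is only polynomial in $k$. A recursion on the order then removes the mollifier, and a stretching argument removes the dependence on the eccentricity.

Theorem \ref{t:main} solves the Payne--Weinberger problem for large order, together with the corresponding stability question. Let $r_2(\Om)\le D_\Om/2$ be the largest radius of a two-dimensional disc contained in $\overline\Om$.

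\begin{corollary}\label{c:diam}
Let $N$, $m$ and $p$ be as in Theorem \ref{t:main}.
\begin{itemize}
\item[(i)] For all $\Om$, $\phi$ and $k$ as in that theorem,
\[
\cC_{k,p}(\Om,\phi)\le\frac{\ka\,k^{9(N+m)}}{k!}\Big(\frac{D_\Om^2}{16}+\frac{r_2(\Om)^2}{4}\Big)^{k/2}
\le\frac{\ka\,k^{9(N+m)}}{k!}\Big(\frac{D_\Om}{\sqrt8}\Big)^{k}.
\]
Up to a power of $k$, the first bound is attained by every ellipsoid, and the second one by balls.
\smallskip
\item[(ii)] Let $k_n\to+\infty$, and let $\Om_n\subset\R^N$ be convex domains of diameter $1$, with positive $(\frac1m)$-concave weights $\phi_n$. Then
\[
\big(k_n!\,\cC_{k_n,p}(\Om_n,\phi_n)\big)^{1/k_n}\to\frac1{\sqrt8}\quad\Longleftrightarrow\quad r_2(\Om_n)\to\frac12 .
\]
For $N=2$, this happens if and only if, up to translations, $\Om_n$ converges in the Hausdorff metric to the disc of diameter $1$.
\end{itemize}
\end{corollary}

Thus the role of flatness is reversed with respect to \cite{ABF}. At given diameter, domains collapsing to a segment are the worst ones for $k=1$, while they have asymptotically the best rate for large $k$. Some further comments are in order.

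\begin{remark}[simplices and boxes]\label{r:examples}
For an ellipsoid with semi-axes $a_1\ge\dots\ge a_N$ one has $\rho_\Om^2=a_1^2+a_2^2$. For every simplex and every rectangular box one has $\rho_\Om=D_\Om/2$ (see Section \ref{s:cor}). Hence the usual finite elements, whatever their aspect ratio, have the one-dimensional rate $(D_\Om/4)^k/k!$. This fails for the regular hexagon, whose incircle gives $\rho_\Om\ge\sqrt{3/8}\,D_\Om$.
\end{remark}

\begin{remark}[polyharmonic eigenvalues]
Let $\mu^{(k)}(\Om)=\cC_{k,2}(\Om,1)^{-2}$ be the first nonzero Neumann eigenvalue of $(-\Delta)^k$. By \eqref{f:main} and Stirling's formula, every bounded convex domain satisfies
\[
\mu^{(k)}(\Om)^{\frac1{2k}}=\frac{2k}{e\,\rho_\Om}+O(\log k)\qquad\text{as }k\to+\infty .
\]
For Dirichlet conditions, Buoso and Freitas \cite{BF} proved an expansion of the same form for balls and boxes, with the inradius in place of $\rho_\Om$, and conjectured it for general domains.
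\end{remark}

\begin{remark}[earlier uses of inscribed ellipses]
Inscribed ellipses were introduced by Sarantopoulos \cite{Sar} to bound derivatives of polynomials; see also \cite{BLMR}. They describe the Robin function of a convex body \cite{Mau}, which in turn governs the asymptotics of multivariate Chebyshev polynomials \cite{BC}. These works concern polynomials, and they are related to the elementary lower bound in \eqref{f:main}. The main content of Theorem \ref{t:main} is the upper bound, which applies to all Sobolev functions.
\end{remark}

The upper bound in Theorem \ref{t:main} is informative when $k$ is large with respect to $N+m$. Our second result, for $p=2$, is exact for each $k$, does not depend on the dimension, and allows all log-concave weights. We write $B_R$ for the ball of radius $R$ centred at the origin.

\begin{theorem}\label{t:exact}
Let $N\ge1$, let $\Om\subset B_R\subset\R^N$ be open and convex, and let $\phi:\Om\to(0,+\infty)$ be log-concave. For every $k\ge1$ and every $u\in W^{k,2}_{\rm loc}(\Om)$,
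\begin{equation}\label{f:exact}
\inf_{P\in\cP_{k-1}}\int_\Om|u-P|^2\phi\ \le\ \frac{1}{2^k\,(k!)^2}\int_\Om\big(R^2-|x|^2\big)^k\,|\nabla^ku|^2\phi .
\end{equation}
Equality holds if $\Om=B_R$, $\phi\equiv1$ and $u$ is a homogeneous harmonic polynomial of degree $k$.
\end{theorem}

\begin{remark}[explicit constants]\label{r:explicit}
Let $R_\Om$ be the circumradius of $\Om$. By \eqref{f:exact} and Jung's inequality $R_\Om\le D_\Om/\sqrt2$,
\begin{equation}\label{f:explicit}
\cC_{k,2}(\Om,\phi)\le\frac1{k!}\Big(\frac{R_\Om}{\sqrt2}\Big)^k\le\frac1{k!}\Big(\frac{D_\Om}{2}\Big)^k .
\end{equation}
For centrally symmetric domains the middle term is $(D_\Om/\sqrt8)^k/k!$, which is the sharp rate of Corollary \ref{c:diam} with no additional factor. On the disc, the first inequality in \eqref{f:explicit} loses at most a factor $\sqrt{k+1}$. This follows from the equality case in \eqref{f:exact}, since $(1-|x|^2)^k$ has mean value $\frac1{k+1}$ on the unit disc.
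\end{remark}

\begin{remark}[what remains open]
We have not tried to optimize the powers of $k$ in \eqref{f:main}. For a fixed $k\ge2$, we do not determine the exact supremum of $\cC_{k,p}$ at given diameter. We also do not know whether the rate $(D_\Om/\sqrt8)^k/k!$ holds uniformly in the dimension for non-symmetric domains.
\end{remark}

Theorem \ref{t:exact} is proved in Section \ref{sec:proof2}, which is independent of the other sections. We use a Bochner identity twisted by the function $R^2-|x|^2$, a device borrowed from complex analysis \cite{OT}. For $k=1$ it yields a weighted inequality of the kind studied in \cite{BL,Ng}. For higher $k$ we apply it along a chain of curl-free symmetric tensor fields. Untwisted estimates for such fields were obtained by Balasubramanian and Kasiviswanathan \cite{BK} in their work on the Kannan--Lov\'asz--Simonovits conjecture. The closest dimension-free approximation result known to us is \cite{Gauss}, which concerns strongly log-concave measures.

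\section{Polynomial approximation of complex exponentials}\label{sec:exp}

In this section and in the next one, $N\ge2$, and $\Om$ is a convex domain such that
\begin{equation}\label{f:normal}
D_\Om=1,\qquad B_r\subset\Om\quad\text{for some }r>0 .
\end{equation}
We set $K:=\overline\Om$ and $h(y):=\max_{x\in K}x\cdot y$. The function $h$ is nonnegative, convex and $1$-Lipschitz. For $\xi,z\in\CC^N$ we write $\xi\cdot z=\sum\xi_iz_i$. The letter $C$ denotes constants depending only on $N$, which may change from line to line.

The ellipses contained in $K$ are parametrized by the compact convex set
\[
\cE:=\big\{(c,\zeta)\in\R^N\times\CC^N\ :\ c+\zeta e^{it}+\bar\zeta e^{-it}\in K\ \ \forall t\in\R\big\},
\]
which is invariant under $\zeta\mapsto e^{is}\zeta$. Choosing the phase so that $\re\zeta\perp\im\zeta$, we see that the semi-axes satisfy $a^2+b^2=4|\zeta|^2$. Therefore
\begin{equation}\label{f:tau}
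\tau:=\max_{(c,\zeta)\in\cE}|\zeta|=\frac{\rho_\Om}{2}\in\Big[\frac14,\frac12\Big].
\end{equation}

Let $V$ be the Siciak--Zaharjuta extremal function of $K$. This is the supremum of the plurisubharmonic functions $v$ on $\CC^N$ such that $v\le0$ on $K$ and $v-\log(1+|z|)$ is bounded above. For a real convex body, $V$ is continuous, nonnegative and plurisubharmonic, it vanishes on $K$, and $V-\log(1+|z|)$ is bounded. We use the following theorem of Burns, Levenberg and Ma'u \cite{BLM} (see also \cite[Sections 1 and 2]{BLMR}): for every $z\in\CC^N\setminus K$ there are $(c,\zeta)\in\cE$ and $\lambda\in\CC$, with $|\lambda|>1$, such that
\begin{equation}\label{f:BLM}
z=c+\zeta\lambda+\bar\zeta/\lambda,\qquad V(z)=\log|\lambda| .
\end{equation}

\begin{lemma}\label{l:V}
For every $z\in\CC^N$ the following hold.
\begin{itemize}
\item[(i)] $\dist(z,K)\le2\tau\sinh V(z)\le\tau e^{V(z)}$.
\item[(ii)] If $s\in(0,1]$ and $\dist(z,K)\le rs^3/5$, then $V(z)\le s$.
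\end{itemize}
\end{lemma}

\begin{proof}
(i) We can assume that $z\notin K$ and, after changing the phase of $\zeta$, that $\lambda=e^{V(z)}$ in \eqref{f:BLM}. Then
\[
z=\Big(c+\frac{\zeta+\bar\zeta}{\lambda}\Big)+\Big(\lambda-\frac1\lambda\Big)\zeta .
\]
The first term lies between the centre $c$ of the ellipse and its point $c+\zeta+\bar\zeta$, so it belongs to $K$. The second one has norm at most $2\tau\sinh V(z)$.

(ii) Consider the convex set $K_s:=\{c+e^s\zeta+e^{-s}\bar\zeta:(c,\zeta)\in\cE\}$. For $(c,\zeta)\in\cE$, the function $\lambda\mapsto V(c+\zeta\lambda+\bar\zeta/\lambda)-\log|\lambda|$ is subharmonic and bounded above in $\{|\lambda|>1\}$, and it vanishes on the unit circle. By the maximum principle, $V\le s$ on $K_s$.

Let $x\in K$. Since $(x/2,x/4)\in\cE$, we have $\ell x\in K_s$, where $\ell:=(1+\cosh s)/2\ge1+s^2/4$. If $y_1,y_2\in\R^N$ and $|y_1|^2+|y_2|^2\le r^2$, then $(0,(y_1+iy_2)/2)\in\cE$, so that $y_1\cosh s+iy_2\sinh s\in K_s$. Hence $K_s$ contains the closed ball of $\CC^N$ with centre $0$ and radius $rs$. By convexity, it contains the closed ball with centre $x$ and radius $(1-1/\ell)rs\ge rs^3/5$.
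\end{proof}

We state the approximation result in the dual form in which it will be used.

\begin{proposition}\label{p:exp}
Let $g$ be a signed measure on $K$, of total variation at most $1$, which annihilates $\cP_{k-1}$. Then the entire function $F(\xi):=\int_Ke^{\xi\cdot x}\,dg(x)$ satisfies
\begin{equation}\label{f:exp}
|F(\xi)|\le A\,|\xi|^k\,e^{h(\re\xi)}\quad\forall\xi\in\CC^N,\qquad\text{with }A:=C\,r^{-N}k^{4N+3}\,\frac{\tau^k}{k!}.
\end{equation}
\end{proposition}

\begin{proof}
Set $t:=\tau|\xi|$ and $\Theta:=(et/k)^ke^{h(\re\xi)}$. Since $(e/k)^k\le e\sqrt k/k!$, it is enough to show that
\begin{equation}\label{f:exp2}
|F(\xi)|\le C\,r^{-N}k^{4N+2}\,\Theta .
\end{equation}

\smallskip
-- {\it Case 1: $t\ge k/e$.} Then $|F(\xi)|\le e^{h(\re\xi)}\le\Theta$.

\smallskip
-- {\it Case 2: $1/e\le t\le k/e$.} We follow the usual $\bar\partial$ proof of the Bernstein--Walsh theorem, keeping track of the constants. Let
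\[
f(z):=e^{\xi\cdot z},\qquad \Lambda:=k/t\in[e,ek],\qquad L:=\{V\le\log\Lambda\}.
\]
Take $\chi\in C_c^\infty(\CC^N)$ equal to $1$ near $L$, supported within distance $1/k$ from $L$, and such that $|\bar\partial\chi|\le Ck$. By Lemma \ref{l:V}(i), on the support of $\chi$ we have $\dist(z,K)\le\tau\Lambda+1/k$. Since $|\xi|\le4t\le2k$, it follows that there
\[
|z|\le4k,\qquad|f(z)|\le\exp\big(h(\re\xi)+k+2\big).
\]
By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho1} with the plurisubharmonic weight $2(k-1)V$, the equation $\bar\partial v=f\bar\partial\chi$ has a solution such that
\begin{equation}\label{f:horm}
\int_{\CC^N}\frac{|v|^2e^{-2(k-1)V}}{(1+|z|^2)^2}\le\int_{\CC^N}|f\bar\partial\chi|^2e^{-2(k-1)V}\le Ck^{2N+4}\,\Theta^2 .
\end{equation}
In the last inequality we used that $V\ge\log\Lambda$ where $\bar\partial\chi\ne0$, and that $e^{h(\re\xi)+k}\Lambda^{1-k}=\Lambda\Theta\le ek\,\Theta$.

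The function $P:=\chi f-v$ is entire, and $\int|P|^2(1+|z|^2)^{-k-1}<+\infty$. Hence its homogeneous terms of degree at least $k+1-N$ vanish. In particular $P$ is a complex polynomial of degree at most $k-1$, and $F(\xi)=\int_K(f-P)\,dg$.

Let $x\in K$, and let $U$ be the ball of $\CC^N$ with centre $x$ and radius $r/(5k^3)$. By Lemma \ref{l:V}(ii), we have $V\le1/k$ on $U$. So $U\subset L$, and $v=f-P$ is holomorphic on $U$. The mean value inequality and \eqref{f:horm} give
\[
|f(x)-P(x)|^2\le\frac1{|U|}\int_U|v|^2\le C\,(k^3/r)^{2N}\,k^{2N+4}\,\Theta^2,
\]
and \eqref{f:exp2} follows.

\smallskip
-- {\it Case 3: $t<1/e$.} By Case 2, we have $|F|\le Cr^{-N}k^{4N+2}k^{-k}$ on the sphere $\{\tau|\xi|=1/e\}$. Since $g$ annihilates $\cP_{k-1}$, the function $F$ vanishes to order $k$ at the origin. The Schwarz lemma on complex lines through the origin yields $|F(\xi)|\le Cr^{-N}k^{4N+2}(et/k)^k$. As $h\ge0$, this gives \eqref{f:exp2}.
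\end{proof}

\section{$L^\infty$ estimate for mollified functions}\label{sec:div}

We keep the setting of Section \ref{sec:exp}. Fix an even nonnegative function $\omega\in C_c^\infty(B_1)$ with integral $1$, and set $\omega_\e:=\e^{-N}\omega(\cdot/\e)$.

\begin{proposition}\label{p:smooth}
Let $\e\in(0,1)$, and let $v$ be of class $W^{k,1}$ in a neighbourhood of $K+\overline{B_\e}$. Then
\begin{equation}\label{f:smooth}
\inf_{P\in\cP_{k-1}}\max_K|v*\omega_\e-P|\le C\,\frac{k^{5N+3}}{r^N\e^{2N+1}}\,\frac{\tau^k}{k!}\int_{K+B_\e}|\nabla^kv| .
\end{equation}
\end{proposition}

We need the following case of Skoda's division theorem \cite[Th\'eor\`eme 1]{Sk}. Let $\psi$ be plurisubharmonic on $\CC^N$, let $s>0$, and let $f$ be an entire function for which the right hand side below is finite. Then there are entire functions $f_1,\dots,f_N$ such that $f=\sum_i\xi_if_i$ and
\begin{equation}\label{f:skoda}
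\sum_{i=1}^N\int_{\CC^N}\frac{|f_i|^2e^{-\psi}}{|\xi|^{2(N-1+s)}}\le\Big(1+\frac{N-1}{s}\Big)\int_{\CC^N}\frac{|f|^2e^{-\psi}}{|\xi|^{2(N+s)}} .
\end{equation}
In the notation of \cite{Sk}, the generators are $\xi_1,\dots,\xi_N$, $q=N-1$ and $\alpha q=N-1+s$.

\begin{proof}[Proof of Proposition \ref{p:smooth}]
By the Hahn--Banach theorem, the left hand side of \eqref{f:smooth} equals $\int_Kv*\omega_\e\,dg$ for some measure $g$ as in Proposition \ref{p:exp}. Let $F$ and $A$ be as in that proposition.

\smallskip
{\bf Step 1.} We claim that there is an entire function $H$, with values in the complex $k$-tensors, such that
\begin{equation}\label{f:H}
F(\xi)=\sum_{i_1,\dots,i_k}H_{i_1\dots i_k}(\xi)\,\xi_{i_1}\cdots\xi_{i_k},\qquad
|H(\xi)|\le Ck^NA\,(1+|\xi|)^{N+1}e^{h(\re\xi)} .
\end{equation}
The function $\psi(\xi):=2h(\re\xi)+\log(1+|\xi|^2)$ is plurisubharmonic. Starting from $H^0:=F$, we construct entire $j$-tensors $H^j$, for $j\le k$, such that
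\[
I_j:=\int_{\CC^N}\frac{|H^j|^2e^{-\psi}}{|\xi|^{2(k-j)+2N-1}}<+\infty .
\]
For $j=0$, estimate \eqref{f:exp} gives
\[
I_0\le A^2\int_{\CC^N}\frac{1}{|\xi|^{2N-1}(1+|\xi|^2)}\le CA^2 .
\]
Given $H^{j-1}$, we apply \eqref{f:skoda} to each of its components, with $s=k-j+\frac12$. The resulting functions are the components of $H^j$, and
\[
I_j\le\Big(1+\frac{N-1}{k-j+\frac12}\Big)I_{j-1}.
\]
Since $\sum_{i=0}^{k-1}(i+\frac12)^{-1}\le2+\log k$, we obtain $I_k\le Ck^{N-1}A^2$. The tensor $H:=H^k$ satisfies the identity in \eqref{f:H} by construction. The mean value inequality on unit balls gives $|H(\xi)|^2\le CI_k(1+|\xi|)^{2N+1}e^{2h(\re\xi)}$, which proves the claim.

\smallskip
{\bf Step 2.} Write $\cL f(\xi):=\int_{\R^N}e^{\xi\cdot x}f(x)\,dx$. For every $n\in\N$ there is a constant $C_n$ such that
\[
|\cL\omega_\e(\xi)|\le C_n(1+\e|\xi|)^{-n}e^{\e|\re\xi|}.
\]
By \eqref{f:H} and the Paley--Wiener theorem \cite[Theorem 7.3.1]{Ho2}, we have $H\,\cL\omega_\e=\cL W$ for a smooth complex $k$-tensor field $W$ supported in $K+\overline{B_\e}$. By Fourier inversion,
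\[
\sup|W|\le\int_{\R^N}|H(iy)|\,|\cL\omega_\e(iy)|\,dy\le Ck^NA\,\e^{-2N-1}.
\]
The identity in \eqref{f:H} means that $g*\omega_\e=(-1)^k\sum\partial_{i_1}\cdots\partial_{i_k}W_{i_1\dots i_k}$. Therefore
\[
\int_Kv*\omega_\e\,dg=\int v\,(g*\omega_\e)=\int W\cdot\nabla^kv\le Ck^NA\,\e^{-2N-1}\int_{K+B_\e}|\nabla^kv|,
\]
which is \eqref{f:smooth}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:proof1}

In Section \ref{s:rec} we prove the upper bound with a constant depending on the inradius, and in Section \ref{s:stretch} we remove this dependence. The lower bound is proved in Section \ref{s:low}, and the geometric consequences in Section \ref{s:cor}. Now $C$ denotes constants depending only on $N$ and $m$, and $\|\cdot\|$ is the norm of $L^p(\Om,\phi)$. All the terms in \eqref{f:main} are invariant under translations and homogeneous of degree $k$ under dilations. Power concavity is used only through the inequality
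\begin{equation}\label{f:conc}
\phi\big((1-t)x+ty\big)\ge(1-t)^m\phi(x)\qquad\forall x\in\Om,\ y\in\overline\Om,\ t\in[0,1).
\end{equation}

\subsection{Recursion on the order}\label{s:rec}

\begin{lemma}\label{l:fat}
Let $\Om$ and $\phi$ be as in Theorem \ref{t:main}, and assume \eqref{f:normal}. Then
\[
\cC_{k,p}(\Om,\phi)\le C\,\frac{k^{7N+m+4}}{r^{3N+m+1}}\,\frac{\tau^k}{k!}\qquad\forall k\ge1 .
\]
\end{lemma}

\begin{proof}
Write $\cC_k$ for $\cC_{k,p}(\Om,\phi)$, with the conventions $\cP_{-1}=\{0\}$ and $\cC_0=1$. Fix $k\ge1$, and set
\[
\delta:=\frac{1}{2^{N+m+3}\,k},\qquad\e:=\frac{\delta r}{2},\qquad
Sv(x):=\int v\big((1-\delta)(x-y)\big)\,\omega_\e(y)\,dy .
\]
For $x\in K$ and $|y|\le\e$ we have
\begin{equation}\label{f:points}
(1-\delta)(x-y)=(1-\delta)x+\delta y',\qquad\text{with }y':=-\frac{1-\delta}{\delta}\,y\in B_{r/2}.
\end{equation}
All these points lie in $K':=(1-\frac\delta2)K$, which is a compact subset of $\Om$. Given $u$ with $\|\nabla^ku\|<+\infty$, we split it as
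\[
u=u_1+u_2,\qquad u_1:=(1-\delta)^{1-k}Su .
\]

\smallskip
{\bf Step 1.} We estimate $u_2$. By \eqref{f:conc} and a change of variables, for $y'\in\Om$ and $t\le\frac12$ the operator $f\mapsto f((1-t)\,\cdot+ty')$ has norm at most $2^{N+m}$ on $L^p(\Om,\phi)$. We integrate in $t\in[0,\delta]$ along the segments given by \eqref{f:points}, and recall that $|x-y'|\le1$. For every tensor field $v$ of class $W^{1,p}_{\rm loc}$, this gives
\[
\|v-Sv\|\le2^{N+m}\delta\,\|\nabla v\|=\frac1{8k}\|\nabla v\| .
\]
The normalization of $u_1$ is chosen so that $\nabla^{k-1}u_2=\nabla^{k-1}u-S\nabla^{k-1}u$. Hence
\begin{equation}\label{f:u2}
\inf_{P\in\cP_{k-2}}\|u_2-P\|\le\frac{\cC_{k-1}}{8k}\,\|\nabla^ku\| .
\end{equation}

\smallskip
{\bf Step 2.} We estimate $u_1$. We have $(1-\delta)^{1-k}\le2$ and $Su=v*\omega_\e$, with $v(x):=u((1-\delta)x)$. By Proposition \ref{p:smooth},
\begin{equation}\label{f:u1sup}
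\inf_{P\in\cP_{k-1}}\max_K|u_1-P|\le C\,\frac{k^{7N+4}}{r^{3N+1}}\,\frac{\tau^k}{k!}\int_{K'}|\nabla^ku| .
\end{equation}
For $x\in\Om$, we write $0=\frac r{1+r}x+\frac1{1+r}(-rx)$, and \eqref{f:conc} gives $\phi(0)\ge(r/2)^m\phi(x)$. So we can normalize $\sup\phi=1$. By \eqref{f:conc} again, on $K'$ we have $\phi\ge(\delta/2)^m\phi(0)\ge(\delta r/4)^m$. Since $|\Om|\le1$, H\"older's inequality and \eqref{f:u1sup} yield
\begin{equation}\label{f:u1}
\inf_{P\in\cP_{k-1}}\|u_1-P\|\le b_k\,\frac{\tau^k}{k!}\,\|\nabla^ku\|,\qquad b_k:=C\,\frac{k^{7N+m+4}}{r^{3N+m+1}} .
\end{equation}

\smallskip
{\bf Step 3.} Let $c_k:=k!\,\tau^{-k}\cC_k$. Adding \eqref{f:u2} and \eqref{f:u1}, and using $\tau\ge\frac14$, we get
\[
c_k\le\frac{c_{k-1}}{8\tau}+b_k\le\frac{c_{k-1}}2+b_k .
\]
Since $c_0=1$ and $b_k$ is increasing in $k$, it follows by induction that $c_k\le1+2b_k$.
\end{proof}

\subsection{The upper bound for arbitrary convex domains}\label{s:stretch}
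Let $D_\Om=1$. We choose coordinates so that the John ellipsoid of $\Om$ is $E=\{\sum x_i^2/a_i^2\le1\}$. Thus $E\subset\overline\Om\subset NE$. We stretch the thin directions by the diagonal map
\[
T:={\rm diag}\big(\max\{1,\eta/a_i\}\big)_{i=1}^N,\qquad\eta:=\frac1{2N\sqrt k}.
\]
As $T^{-1}$ is a contraction, we have $|\nabla^k(u\circ T^{-1})|\le|\nabla^ku|\circ T^{-1}$. Therefore
\begin{equation}\label{f:stretch}
\cC_{k,p}(\Om,\phi)\le\cC_{k,p}(T\Om,\phi\circ T^{-1}).
\end{equation}
For $y\in NE$ we have $|Ty|^2\le|y|^2+\eta^2N^2=|y|^2+\frac1{4k}$. If the ellipse $c+y_1\cos t+y_2\sin t$ lies in $\overline\Om$, then $c\pm y_i\in NE$, and so $y_i\in NE$. Its semi-axes satisfy $a^2+b^2=|y_1|^2+|y_2|^2$, and the same formula applies to its image under $T$. Since $\frac14\le\rho_\Om^2\le\frac12$, we deduce that
\[
\rho_{T\Om}^2\le\rho_\Om^2+\frac1{2k}\le\Big(1+\frac2k\Big)\rho_\Om^2,\qquad D_{T\Om}\le2\rho_{T\Om}\le2 .
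\]
In particular $\rho_{T\Om}^k\le e\,\rho_\Om^k$. Moreover $B_\eta\subset T\Om$, so Lemma \ref{l:fat} applies to $T\Om/D_{T\Om}$ with $r=\eta/2$. Together with \eqref{f:stretch}, it gives
\[
\cC_{k,p}(\Om,\phi)\le C\,k^{7N+m+4+\frac{3N+m+1}{2}}\,\frac1{k!}\Big(\frac{\rho_\Om}{2}\Big)^k .
\]
The exponent of $k$ does not exceed $9(N+m)$, and the upper bound in \eqref{f:main} is proved.

\subsection{The lower bound}\label{s:low}
Let $\gamma(t)=c+\zeta e^{it}+\bar\zeta e^{-it}$ be an ellipse in $\overline\Om$ with $|\zeta|=\tau=\rho_\Om/2$, and set
\[
f(x):=\big(\bar\zeta\cdot x/|\zeta|\big)^k .
\]
Then $|\nabla^kf|=k!$. For every complex polynomial $P$ of degree at most $k-1$, the $k$-th Fourier coefficient of $(f-P)\circ\gamma$ equals $\tau^k$, so that $\max_{\overline\Om}|f-P|\ge\tau^k$. Hence one of the two functions $\re f$ and $\im f$, call it $u$, satisfies
\[
|\nabla^ku|\le k!,\qquad\max_{\overline\Om}|u-P|\ge\frac{\tau^k}{2}\quad\forall P\in\cP_{k-1}.
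\]
Fix $P\in\cP_{k-1}$, let $x_0\in\overline\Om$ be a maximum point of $|u-P|$, and let $t_0:=(2k)^{-2}$. A polynomial $q$ of degree at most $k$ satisfies Markov's inequality $\max_{[0,1]}|q'|\le2k^2\max_{[0,1]}|q|$. Applying it on the segments issuing from $x_0$, we find that $|u-P|\ge\tau^k/4$ on the set $\Om':=(1-t_0)x_0+t_0\Om$. By \eqref{f:conc}, we have $\int_{\Om'}\phi\ge t_0^{N+m}\int_\Om\phi$. Thus
\[
\|u-P\|\ge\frac{\tau^k}{4}\,t_0^{\frac{N+m}{p}}\Big(\int_\Om\phi\Big)^{\frac1p}\ge\frac{t_0^{(N+m)/p}}{4}\,\frac{\tau^k}{k!}\,\|\nabla^ku\| .
\]
This concludes the proof of Theorem \ref{t:main}. \qed

\subsection{Proof of Corollary \ref{c:diam} and of Remark \ref{r:examples}}\label{s:cor}
An ellipse contained in $\overline\Om$ has $a\le D_\Om/2$ and $b\le r_2(\Om)$, and circles are admissible in \eqref{f:rho}. Hence
\begin{equation}\label{f:r2}
2\,r_2(\Om)^2\le\rho_\Om^2\le\frac{D_\Om^2}{4}+r_2(\Om)^2\le\frac{D_\Om^2}{2}.
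\end{equation}
For an ellipsoid with semi-axes $a_1\ge\dots\ge a_N$ we have $D_\Om=2a_1$ and $r_2=a_2$, because every plane contains a direction orthogonal to the longest axis. Its principal section shows that the middle inequality in \eqref{f:r2} is an equality. With Theorem \ref{t:main}, this proves (i).

The bounds \eqref{f:main} are uniform in $\Om$ and $\phi$. So the first condition in (ii) is equivalent to $\rho_{\Om_n}^2\to\frac12$, and by \eqref{f:r2} this is equivalent to $r_2(\Om_n)\to\frac12$. If $N=2$, then $r_2$ is the inradius, which is continuous in the Hausdorff metric. Moreover, a set of diameter $1$ containing $B_r$ is contained in $\overline{B_{1-r}}$. This proves (ii).

It remains to check that $\rho_\Om\le D_\Om/2$ for boxes and simplices. In a box with sides $\ell_i$, an inscribed ellipse satisfies $4|\zeta_i|\le\ell_i$, so that $4|\zeta|^2\le D_\Om^2/4$. In a simplex with vertices $v_i$, the barycentric coordinates of an inscribed ellipse have the form $c_i+\re(z_ie^{it})$, where $|z_i|\le c_i$, $\sum c_i=1$ and $\sum z_i=0$. Then $2\zeta=\sum z_iv_i$, and the numbers $\re(z_i\bar z_j)$ have zero sum. Hence
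\[
4|\zeta|^2=-\frac12\sum_{i,j}\re(z_i\bar z_j)\,|v_i-v_j|^2\le\frac{D_\Om^2}{4}\sum_{i,j}|\re(z_i\bar z_j)|\le\frac{D_\Om^2}{4}.
\]
\qed

\section{Proof of Theorem \ref{t:exact}}\label{sec:proof2}

In Sections \ref{s:boch} and \ref{s:chain} we work on the whole space with smooth weights, and in Section \ref{s:approx} we pass to convex domains. Fix $k\ge1$. Let $\varphi$ be a smooth convex function on $\R^N$ with $e^{-\varphi}\in L^1(\R^N)$. Let $w$ be a smooth function, bounded above and below by positive constants, such that
\begin{equation}\label{f:curv}
w\nabla^2\varphi-(j+1)\nabla^2w\ge2(j+1)\,{\rm Id}\quad\text{on }\R^N,\qquad j=1,\dots,k .
\end{equation}
We set $d\nu_j:=w^je^{-\varphi}dx$, and we denote by $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ the scalar product and the norm of $L^2(\nu_j)$. These norms are equivalent to each other, and $L^2$, $H^1$ stand for the corresponding weighted spaces. Since $\nu_0$ is log-concave, it has finite moments of all orders and satisfies a Poincar\'e inequality \cite{Bob}.

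In the gradient of a tensor field, the new index comes first. We denote by $\sigma$ the exchange of the first two indices.

\subsection{A twisted Bochner inequality}\label{s:boch}
Let $1\le j\le k$. For a $j$-tensor field $M$ we set
\[
\mathcal D_jM:=-w^{1-j}e^{\varphi}\dive\big(w^je^{-\varphi}M\big),
\]
where the divergence acts on the first index. Thus $\langle M,\nabla Z\rangle_j=\langle\mathcal D_jM,Z\rangle_{j-1}$ for test fields $Z$.

\begin{lemma}\label{l:twist}
Every compactly supported $j$-tensor field $M\in H^1$ satisfies
\begin{equation}\label{f:twist}
\langle\sigma\nabla M,\nabla M\rangle_{j+1}+2(j+1)\|M\|_j^2\le\frac{j+1}{j}\,\|\mathcal D_jM\|_{j-1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By density, and by freezing the last $j-1$ indices, we can assume that $M$ is a smooth vector field. Let $\Psi:=\varphi-(j+1)\log w$. Two integrations by parts give Bochner's identity
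\[
\int(\dive M-\nabla\Psi\cdot M)^2\,d\nu_{j+1}=\int\Big(\sum_{i,l}\partial_iM_l\,\partial_lM_i+\nabla^2\Psi(M,M)\Big)\,d\nu_{j+1}.
\]
Set $\alpha:=\mathcal D_jM/w$ and $\beta:=\nabla w\cdot M/w$. Then $\dive M-\nabla\Psi\cdot M=\beta-\alpha$, and by \eqref{f:curv}
\[
\nabla^2\Psi(M,M)\ge\frac{2(j+1)}{w}|M|^2+(j+1)\beta^2 .
\]
The conclusion follows from $(\beta-\alpha)^2-(j+1)\beta^2=\alpha^2-2\alpha\beta-j\beta^2\le\frac{j+1}{j}\alpha^2$.
\end{proof}

The first term in \eqref{f:twist} has no sign in general. The next lemma provides a class of fields for which it is coercive. Let $Q$ denote the symmetrization in the last $j$ indices.

\begin{lemma}\label{l:alg}
Let $X$ be a $(j+1)$-tensor with $\sigma X=X$, let $t\ge\sqrt{2j}$, and let $Y:=QX+t(X-QX)$. Then $\sigma Y\cdot Y\ge|X|^2$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the symmetrization in all the $j+1$ indices. Sorting the permutations according to whether or not they fix the first index, we get
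\begin{equation}\label{f:cosets}
(j+1)\Sigma=Q+j\,Q\sigma Q .
\end{equation}
The orthogonal projection $\Sigma$ commutes with $\sigma$ and $Q$, and both act as the identity on its range. So it is enough to consider the case $\Sigma X=0$. Let $q:=|QX|^2$. By \eqref{f:cosets}, we have $\sigma QX\cdot QX=-q/j$. Hence
\[
q=X\cdot\frac{QX+\sigma QX}{2}\le|X|\Big(\frac{j-1}{2j}\,q\Big)^{1/2},\qquad\text{that is,}\qquad q\le\frac{j-1}{2j}|X|^2 .
\]
Since $Y=tX-(t-1)QX$, we conclude that
\[
\sigma Y\cdot Y=t^2|X|^2-2t(t-1)q-\frac{(t-1)^2}{j}q\ge t^2\Big(|X|^2-\frac{2j+1}{j}q\Big)\ge t^2\,\frac{j+1}{2j^2}|X|^2\ge|X|^2 .\qedhere
\]
\end{proof}

\subsection{A chain of symmetric tensor fields}\label{s:chain}
We call a symmetric tensor field $Z\in H^1$ {\it closed} if $\nabla Z$ is symmetric too. Every scalar function in $H^1$ is closed.

\begin{proposition}\label{p:step}
Let $1\le j\le k$, and let $F\in L^2$ be a symmetric $(j-1)$-tensor field with $\int F\,d\nu_{j-1}=0$. Then there is a closed $j$-tensor field $G$ such that
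\begin{align}
&\langle G,\nabla Z\rangle_j=\langle F,Z\rangle_{j-1}\quad\text{for every closed $(j-1)$-tensor field }Z,\label{f:weak}\\
&\|\nabla G\|_{j+1}^2+2(j+1)\|G\|_j^2\le\frac{j+1}{j}\|F\|_{j-1}^2 .\label{f:energy}
\end{align}
\end{proposition}

\begin{proof}
We penalize the non-symmetric part of the gradient. Let $t\ge\sqrt{2j}$. By the Poincar\'e inequality and the Lax--Milgram theorem, there is a symmetric $(j-1)$-tensor field $Z_t\in H^1$ such that $M_t:=Q\nabla Z_t+t(\nabla Z_t-Q\nabla Z_t)$ satisfies
\begin{equation}\label{f:pen}
\langle M_t,\nabla Z\rangle_j=\langle F,Z\rangle_{j-1}\qquad\text{for every symmetric }Z\in H^1 .
\end{equation}
This is a strongly elliptic system with smooth coefficients, so $Z_t\in H^2_{\rm loc}(\R^N)$. As $M_t$ is symmetric in its last $j-1$ indices, \eqref{f:pen} means that $\mathcal D_jM_t=F$. By Lemma \ref{l:alg} with $X=\nabla^2Z_t$, we have almost everywhere
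\[
\sigma\nabla M_t\cdot\nabla M_t\ge|\nabla^2Z_t|^2,\qquad\text{while}\qquad|\nabla M_t|\le t|\nabla^2Z_t| .
\]
Let $\chi_n\in C_c^\infty(\R^N)$ satisfy $0\le\chi_n\le1$, $\chi_n\to1$ pointwise and $\nabla\chi_n\to0$ uniformly. Then $\mathcal D_j(\chi_nM_t)\to F$ in $L^2$. Moreover, for every $\kappa\in(0,1)$,
\[
\sigma\nabla(\chi_nM_t)\cdot\nabla(\chi_nM_t)\ge(1-\kappa)\chi_n^2|\nabla^2Z_t|^2-\Big(1+\frac{t^2}{\kappa}\Big)|\nabla\chi_n|^2|M_t|^2 .
\]
We apply Lemma \ref{l:twist} to $\chi_nM_t$, and we let first $n\to+\infty$ and then $\kappa\to0$. This gives
\[
\|\nabla^2Z_t\|_{j+1}^2+2(j+1)\Big(\|Q\nabla Z_t\|_j^2+t^2\|\nabla Z_t-Q\nabla Z_t\|_j^2\Big)\le\frac{j+1}{j}\|F\|_{j-1}^2 .
\]
Hence, along a sequence $t\to+\infty$, the fields $\nabla Z_t$ converge weakly in $H^1$ to a field $G$ which satisfies $G=QG$ and \eqref{f:energy}. The tensor $\nabla G$ is invariant under both $\sigma$ and $Q$, so $G$ is closed. Finally, if $Z$ is closed, then $\langle M_t,\nabla Z\rangle_j=\langle\nabla Z_t,\nabla Z\rangle_j$, and \eqref{f:weak} follows from \eqref{f:pen}.
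\end{proof}

\begin{proposition}\label{p:whole}
Every $u\in C_c^\infty(\R^N)$ satisfies
\[
\min_{P\in\cP_{k-1}}\|u-P\|_0^2\le\frac1{2^k(k!)^2}\|\nabla^ku\|_k^2 .
\]
\end{proposition}

\begin{proof}
Let $P$ be the minimizer and let $G_0:=u-P$. We can assume that $G_0\ne0$. We construct closed $j$-tensor fields $G_j$, for $j=1,\dots,k$, such that
\begin{equation}\label{f:rep}
\langle G_j,\nabla^jf\rangle_j=\langle G_0,f\rangle_0\qquad\text{whenever $f$ is a polynomial or }f=u .
\end{equation}
Assume that \eqref{f:rep} holds with $j-1$ in place of $j$. Every constant symmetric $(j-1)$-tensor is of the form $\nabla^{j-1}f$ with $f\in\cP_{k-1}$, and $G_0$ is orthogonal to $\cP_{k-1}$. Hence $\int G_{j-1}\,d\nu_{j-1}=0$. We let $G_j$ be the field given by Proposition \ref{p:step} with $F=G_{j-1}$. Then \eqref{f:rep} follows from \eqref{f:weak} with $Z=\nabla^{j-1}f$.

Taking $f=u$ in \eqref{f:rep}, we get
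\begin{equation}\label{f:dual}
\|G_0\|_0^2\le\|G_j\|_j\,\|\nabla^ju\|_j .
\end{equation}
In particular $G_j\ne0$, and we can set $\lambda_j:=\|G_{j-1}\|_{j-1}^2/\|G_j\|_j^2$. For $j<k$, we test the equation \eqref{f:weak} for $G_{j+1}$ with the closed field $G_j$:
\[
\|G_j\|_j^2=\langle G_{j+1},\nabla G_j\rangle_{j+1}\le\|G_{j+1}\|_{j+1}\|\nabla G_j\|_{j+1}.
\]
Thus $\|\nabla G_j\|_{j+1}^2\ge\lambda_{j+1}\|G_j\|_j^2$, and \eqref{f:energy} gives
\[
\frac{\lambda_j}{j}\ge\frac{\lambda_{j+1}}{j+1}+2\quad\text{for }j<k,\qquad\qquad\frac{\lambda_k}{k}\ge2 .
\]
It follows that $\lambda_j\ge2j(k-j+1)$, and so $\|G_0\|_0^2\ge2^k(k!)^2\|G_k\|_k^2$. We conclude by \eqref{f:dual} with $j=k$.
\end{proof}

\subsection{Passage to convex domains and equality}\label{s:approx}
By scaling, we can assume that $R=1$.

\smallskip
{\bf Step 1.} We prove \eqref{f:exact} for $u\in C_c^\infty(\R^N)$. Fix $1<R_1<R_2$. Take a smooth positive function $w$ which equals $R_2^2-|x|^2$ on $B_{R_1}$ and is constant outside a compact set. The function $-\log\phi$ is convex, hence bounded below on the bounded set $\Om$. Set
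\[
\psi_n(x):=\inf_{y\in\Om}\big\{-\log\phi(y)+n|x-y|\big\},\qquad\varphi_n(x):=\widetilde\psi_n(x)+n\,\theta(|x|^2).
\]
Here $\widetilde\psi_n$ is a mollification of the convex Lipschitz function $\psi_n$, with $|\widetilde\psi_n-\psi_n|\le1/n$. The function $\theta$ is smooth and convex, vanishes on $(-\infty,1]$, and satisfies $\theta'(R_1^2)>0$.

Each $\varphi_n$ is smooth and convex, so \eqref{f:curv} holds on $B_{R_1}$. Outside $B_{R_1}$ we have $\nabla^2\varphi_n\ge2n\,\theta'(R_1^2)\,{\rm Id}$, so \eqref{f:curv} holds there too for $n$ large. Moreover $e^{-\varphi_n}\to\phi\,1_\Om$ almost everywhere, and $e^{-\varphi_n}\le(\sup\phi)\,e^{1-\dist(x,\Om)}$.

We apply Proposition \ref{p:whole} with $\varphi=\varphi_n$. Its left hand side is a continuous function of the Gram matrix of $u$ and of a basis of $\cP_{k-1}$. So we can pass to the limit as $n\to+\infty$ by dominated convergence. Letting then $R_2\to1$, we obtain \eqref{f:exact}.

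\smallskip
{\bf Step 2.} Let $u\in W^{k,2}_{\rm loc}(\Om)$, and assume that the right hand side $J$ of \eqref{f:exact} is finite. Let $\Om_n\Subset\Om$ be open convex sets increasing to $\Om$. The restrictions of functions in $C_c^\infty(\R^N)$ are dense in $W^{k,2}(\Om_n)$. By Step 1 applied to $\Om_n$, there are $P_n\in\cP_{k-1}$ such that $\int_{\Om_n}|u-P_n|^2\phi\le J$. These polynomials are bounded in $L^2(\Om_1)$, so a subsequence converges to some $P\in\cP_{k-1}$. By Fatou's lemma, $\int_\Om|u-P|^2\phi\le J$.

\smallskip
{\bf Step 3.} Let $\Om=B_1$, $\phi\equiv1$ and $w=1-|x|^2$. If $f$ is a homogeneous harmonic polynomial of degree $d$, and $j\ge1$, then
\[
\int_{B_1}w^j|\nabla f|^2=-\int_{B_1}f\,\nabla(w^j)\cdot\nabla f=2jd\int_{B_1}w^{j-1}f^2 .
\]
Let $u$ be a homogeneous harmonic polynomial of degree $k$. For $j=1,\dots,k$, we apply this identity to the components of $\nabla^{j-1}u$, which have degree $k-j+1$. We obtain
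\[
\int_{B_1}w^k|\nabla^ku|^2=2^k(k!)^2\int_{B_1}u^2 .
\]
Since $u$ is orthogonal to $\cP_{k-1}$ on every sphere centred at the origin, equality holds in \eqref{f:exact}. \qed

\end{document}
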